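\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\bar P}
\newcommand{\bR}{\bar R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\sT}{\mathsf T}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[The sharp range for extending weakly polynomial functions]{The sharp range for extending weakly polynomial functions from high rank varieties}
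\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a subvariety of a $k$-vector space, defined by $L$ polynomials of degrees at most $d$, the smallest degree being $\delta\ge2$. A function $X(k)\to k$ is \emph{weakly polynomial of degree $\le a$} if it is a polynomial of degree $\le a$ on every affine subspace contained in $X(k)$.

Let $k$ be finite or algebraically closed. We show that if the geometric rank of the equations is at least $C(d)L$, then every such function extends to a polynomial of degree $\le a$, for all $a\le |k|+\delta-2$. The rank bound is independent of $a$ and $k$, and its order in $L$ is optimal. The range of $a$ is also optimal: for $a\ge |k|+\delta-1$, every variety of sufficiently high rank carries a weakly polynomial function that does not extend. The previous result, due to Kazhdan and Ziegler, required $a<|k|/d$ and a rank depending on $a$.
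\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $V$ be a finite dimensional vector space over a field $k$, and let $\bP=(P_1,\dots,P_L)$ be polynomials on $V$ of degrees $2\le d_j\le d$. Put $\delta=\min d_j$, and let $X\subset V$ be the subscheme $\bP=0$.

\begin{definition}[Rank]
a) The \emph{polarization} of a polynomial $P$ of degree $e$ is the multilinear form $\tilde P(h_1,\dots,h_e)=\Delta_{h_1}\cdots\Delta_{h_e}P$, where $\Delta_hP(x)=P(x+h)-P(x)$.

b) The \emph{geometric rank} $\GR(T)$ of an $e$-linear form $T$ is the codimension, over $\bar k$, of $\{(h_1,\dots,h_{e-1}):T(h_1,\dots,h_{e-1},\cdot)=0\}$. Its \emph{partition rank} $\PR(T)$ is the least number of terms needed to write $T$ as a sum of products of two multilinear forms in complementary nonempty sets of arguments.

c) Consider the nontrivial combinations $\sum_{d_j=e}\xi_j\tilde P_j$, $2\le e\le d$. We denote by $\gr(\bP)$ their least geometric rank, with $\xi_j\in\bar k$, and by $r_k(\bP)$ their least partition rank, with $\xi_j\in k$.
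\end{definition}

\begin{definition}[Admissible]\label{adm}
A function $f:X(k)\to k$ is \emph{weakly polynomial of degree $\le a$} if it is given by a polynomial of degree $\le a$ on each affine subspace contained in $X(k)$. We call $X$ \emph{$a$-admissible} if every such $f$ is the restriction of a polynomial of degree $\le a$ on $V$.
\end{definition}

Kazhdan and Ziegler \cite{KZ1} treated $a=1,2$ for homogeneous varieties of high rank over finite fields and over $\mathbb C$, and returned to the problem in \cite{KZ2,KZ3,KZ4}. The strongest result we know of is that of \cite{KZ4}: if $k$ is algebraically closed, or finite with $|k|>ad$, then $X$ is $a$-admissible once its non-classical rank exceeds a bound that depends on $a$ and is polynomial in $L$. Non-classical rank is the Schmidt rank of the polarizations, and is equivalent to their partition rank.

We prove the following.

\begin{theorem}\label{main}
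For every $d$ there is $C(d)$ with the following property. If $k$ is finite or algebraically closed and $\gr(\bP)\ge C(d)L$, then $X$ is $a$-admissible for all $0\le a\le |k|+\delta-2$.
\end{theorem}

\begin{theorem}\label{sharp}
a) Let $k=\F_q$ and $a\ge q+\delta-1$. If $\gr(\bP)\ge CL$, where $C$ depends only on $d$ and $\lceil a/q\rceil$, then $X$ is not $a$-admissible.

b) For every $L$ there are $L$ quadratic forms with $r_k(\bP)\ge\gr(\bP)\ge L/2$ defining a complete intersection that is not $1$-admissible. They exist over $\mathbb C$ and over all sufficiently large finite fields of odd characteristic.
\end{theorem}

The simplest instance of a) is the quadric $\sum x_iy_i=0$ over $\F_2$. On it, half the number of indices with $x_i=y_i=1$, taken modulo $2$, is weakly cubic but not cubic.

In terms of rank over the ground field we obtain the following. Part b) concerns the case $a=1$ of the main theorem of \cite{KZ1}, and has the optimal order in $L$.

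\begin{theorem}\label{krank}
There is $C(d)$ such that:

a) The conclusion of Theorem \ref{main} holds if $k$ is algebraically closed and $r_k(\bP)\ge C(d)L$, and also if $k$ is finite and $r_k(\bP)\ge C(d)L^2$.

b) If $k$ is finite and $r_k(\bP)\ge C(d)L$, then $X$ is $1$-admissible.
\end{theorem}

A \emph{Brauer field} is a field over which, for each degree, all diagonal forms in sufficiently many variables have a nontrivial zero. Examples are $p$-adic fields and totally imaginary number fields.

\begin{theorem}\label{brauer}
Let $k$ be an infinite perfect Brauer field. There is $r(d,L,k)$ such that if $\gr(\bP)\ge r(d,L,k)$, then $X$ is $a$-admissible for all $a$.
\end{theorem}

\begin{remark}
For homogeneous $\bP$ in characteristic $0$ or $>d$, the rank $r_k(\bP)$ is at least the Schmidt rank used in \cite{KZ1}. In smaller characteristic our hypothesis, like that of \cite{KZ4}, is on the polarizations. We do not know whether $L^2$ can be replaced by $L$ in Theorem \ref{krank} a).
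\end{remark}

\begin{remark}
Several tools come from earlier work. Lemma \ref{count} is a form of the universality theorem of \cite{KZ4}. Sums of products of variables with their torus symmetries, and the induction over parallel hyperplanes in Lemma \ref{climb}, are taken from \cite{KZ3,KZ4}. Lemma \ref{test} is the self-correction argument of \cite{RS}, adapted to varieties as in \cite{KZ1,KZ2}. Propagation along chains of lines, used in Section \ref{infinite}, is familiar from \cite{HM}. Theorem \ref{sharp} a) is modelled on the $p$-th roots of polynomials in \cite{TZ}.
\end{remark}

\section{Notation and key ingredients}

Constants $c>0$ and $O(\cdot)$ depend only on $d$, and \emph{bounded} means $O(1)$. We write $r=\gr(\bP)$ and assume that $r/L$ is sufficiently large in terms of $d$. Note that $\dim V\ge r$.

Polynomials are formal, and $\cP_b(U)$ is the space of those of degree $\le b$ on an affine space $U$. Over $\F_q$, every function is given in coordinates by a unique \emph{reduced} polynomial, one with all exponents $<q$. Reduction does not raise the degree.

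A \emph{flat} is an affine map $\psi:U\to V$ with $\bP\circ\psi=0$ as polynomials. In proving admissibility we assume only that $f\circ\psi$ has degree $\le a$ for all flats $\psi$. Outside Appendix 1, ``weakly polynomial'' has this weaker meaning.

Let $J$ be a homogeneous ideal in the homogeneous coordinates of $U$. We write $\bP\circ\psi\in J$ if each $P_j\circ\psi$, homogenized to degree $d_j$, lies in $J$. The image of $J$ on an affine subspace $U_0$ is denoted $J|_{U_0}$. Every form in $J|_{U_0}$ lifts to a form of the same degree in $J$.

We use the following known results.
\begin{enumerate}
\item[(F1)] \cite{KMZ} Geometric rank does not depend on which argument is left free. It is subadditive, does not increase under restriction of the arguments to subspaces, and equals $N$ for a diagonal tensor of size $N$.
\item[(F2)] \cite{MZ} (see also \cite{CY1,BL}) Over $\F_q$ put $\AR(T)=-\log_q\mathbb E\chi(T)$, where $\chi$ is a nontrivial additive character. Then $c\GR(T)\le\AR(T)\le O(\GR(T))$, uniformly in $q$.
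\item[(F3)] \cite{W} If a system of equations over $\F_q$ with sum of degrees $D$ has a solution, then its solutions have density $\ge q^{-D}$.
\item[(F4)] \cite{KR} A function on $\F_q^n$, in characteristic $p$, has degree $\le a$ if it has degree $\le a$ on all affine subspaces of dimension $\le\lceil (a+1)/(q-q/p)\rceil$.
\end{enumerate}

\begin{lemma}\label{polar}
Write $\psi(t)=v_0+\sum_{i=1}^mt_iv_i$. Let $S(v_0,\dots,v_m)$ be a nontrivial linear combination, with weights $\xi_{j,\alpha}$, of the coefficients of $t^\alpha$ in $P_j\circ\psi$, where $|\alpha|\le d_j$. Choose $\xi_{j,\alpha}\ne0$ with $e=d_j$ maximal. Let $i_1,\dots,i_e$ list each $i\ge1$ exactly $\alpha_i$ times, the other entries being $0$. Then $\deg S\le e$, and differencing $S$ in $v_{i_1},\dots,v_{i_e}$ by $h_1,\dots,h_e$ gives $\sum_{d_j=e}\xi_{j,\alpha}\tilde P_j(h_1,\dots,h_e)$.
\end{lemma}

\begin{proof}
These differences turn $P_j(\psi(t))$ into $t^\alpha\tilde P_j(h_1,\dots,h_e)$ if $d_j=e$, and into $0$ if $d_j<e$.
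\end{proof}

\subsection*{Counting lemmas}
Let $k=\F_q$. A subset of a finite affine space is \emph{large} if its density is at least $q^{-O(L)}$, and \emph{small} if its density is at most $q^{O(L)-cr}$. Removing a small set from a large set leaves a large set. A union of $q^{O(L)}$ small sets is small, and so is the preimage of a small set under an affine surjection. By Markov's inequality, if $E\subset A\times B$ is small, then its fibres are small outside a small subset of $A$. In particular, the points of $A$ with large fibres form a small set. We use these rules without comment.

\begin{lemma}\label{count}
Let $U\subset U'$ be affine spaces of bounded dimension. Below, $\bR$ denotes a family with $\deg R_j\le d_j$.

a) For each $\bR$ on $U$, the set of affine $\psi:U\to V$ with $\bP\circ\psi=\bR$ is large.

b) For all $\psi:U\to V$ outside a small set, and each $\bR$ on $U'$ with $\bR|_U=\bP\circ\psi$, the set of affine extensions $\psi'$ of $\psi$ with $\bP\circ\psi'=\bR$ is large.

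The same holds if $\bP$ is defined on a larger space and each vector $v_i$ describing the maps ranges over a fixed coset of $V$.
\end{lemma}

\begin{proof}
For $S$ as in Lemma \ref{polar}, $e$ applications of the Cauchy--Schwarz inequality and (F2) give $|\mathbb E\chi(S)|\le q^{-cr}$. This estimate is unaffected by passing to cosets. By Fourier inversion, any $M$ of the coefficients of $\bP\circ\psi$ take prescribed values with probability $q^{-M}+O(q^{-cr})$. This proves a).

For b), write $\psi'(u,w)=\psi(u)+\lambda(w)$ with $\lambda$ linear. Prescribe the $M=O(L)$ coefficients of the monomials involving $w$, and let $\rho(\psi)$ be the density of the $\lambda$ that realize them. Apply the estimate to $\psi(u)+\lambda(w)$ and to $\psi(u)+\lambda(w)+\lambda'(w')$. We get $\mathbb E\rho=q^{-M}+O(q^{-cr})$ and $\mathbb E\rho^2=q^{-2M}+O(q^{-cr})$. So $\rho\ge q^{-M}/2$ outside a small set. Take the union over the $q^M$ prescriptions.
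\end{proof}

\begin{lemma}\label{support}
Let $Y$ be defined in an affine space by $O(L)$ equations of degree $\le d$, with no assumption on rank. A nonzero weakly polynomial function $h$ on $Y(k)$ of degree $\le q+d-2$ has large support.
\end{lemma}

\begin{proof}
Let $h(x)\ne0$. By (F3), the set of linear maps $\lambda$ on $k^{d+1}$ for which $x+\lambda$ is a flat of $Y$ is large. For each of them $\sum_sh(x+\lambda(s))=0$, because $q+d-2<(d+1)(q-1)$. So $x+\lambda(s)$ lies in the support for some $s\neq0$. For fixed $s\ne0$ and uniform $\lambda$, this point is uniformly distributed.
\end{proof}

\section{Extending weakly polynomial functions -- finite fields, $a<q$}\label{low}

In this section $k=\F_q$ and $a<q$. We reduce Theorem \ref{main} to a statement over an infinite field.

\begin{proposition}\label{quad}
Let $K=\F_{q^2}$. Every weakly polynomial $f:X(k)\to k$ of degree $\le a$ extends to a weakly polynomial $g:X(K)\to K$ of degree $\le a$.
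\end{proposition}

Geometric rank does not change under field extension, so the proposition can be iterated. We obtain a function on the points of $X$ over $\bigcup_i\F_{q^{2^i}}$ that has degree $\le a$ on every line. By Theorem \ref{lines}, whose proof is independent of Sections \ref{low} and \ref{high}, it is a polynomial of degree $\le a$. Applying a $k$-linear retraction onto $k$ to the coefficients proves Theorem \ref{main} for $a<q$.

Here is the plan for Proposition \ref{quad}. Most $K$-points of $X$ lie on many doubly ruled surfaces defined over $k$, and on these $f$ is a polynomial. We show that the resulting values mostly agree and have degree $\le a$ on most lines. We then correct the errors.

\subsection*{Values at $K$-points}
Write $K=k(\theta)$, where $\theta^2=\alpha\theta+\gamma$. Let $\beta:\A^m\times\A^1\to V$ be a bi-affine map over $k$ with $\bP\circ\beta=0$. The reduced polynomial $G_\beta(s,t)$ of $f\circ\beta$ has total degree $\le a$ in $s$ and degree $\le a$ in $t$. When $m=1$ we call $\beta$ a \emph{sheet}. Its \emph{point} is $\beta(\theta,\theta)\in X(K)$, and its \emph{value} is $G_\beta(\theta,\theta)$.

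\begin{lemma}\label{sheets}
Among pairs of bi-affine maps $\A^1\times\A^1\to V$ with the same point, the pairs of sheets with different values form a small set.
\end{lemma}

\begin{proof}
Put $y(s,t)=(t-s,\,st-\alpha s-\gamma)$, so that $y(\theta,\theta)=0$. The points $(s,y(s,t))$ form the irreducible quadric $Q(s,y)=s^2+sy_1-y_2-\alpha s-\gamma=0$. A pair with the same point can be written uniquely as
\[
\beta=\phi(s)+\lambda(y(s,t)),\qquad \beta'=\phi(s)+\lambda'(y(s,t)),
\]
with $\phi$ affine and $\lambda,\lambda'$ linear. For sheets we have $\bP(\phi(s)+\lambda y)=Q\bar S$ and $\bP(\phi(s)+\lambda'y)=Q\bar S'$, where $\bar S(s,0)=\bar S'(s,0)$.

We seek $\lambda''$ such that $\bP(\phi(s)+\lambda y+\lambda'y'+\lambda''y'')$ equals $Q(s,y+y'')\bar S(s,y)$ on $y'=0$, and equals $Q(s,y'+y'')\bar S'(s,y')$ on $y=0$. These prescriptions and the given restriction to $y''=0$ agree on pairwise intersections. By inclusion--exclusion they extend to a family of degrees $\le d_j$. So $\lambda''$ exists outside a small set of pairs, by Lemma \ref{count}.

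Let $\beta''=\phi(s)+\lambda''(y(s,t))$. The map $\beta(s,t)+(\lambda''-\lambda)w$, $w\in\A^2$, is annihilated by $\bP$. The reduced polynomial $G(s,t,w)$ of $f$ along this map has degree $\le a$ in $(s,w)$ and degree $\le a$ in $(t,w)$. Hence $G(s,t,y(s,t))$ has degree $\le a<q$ in each variable, and so equals $G_{\beta''}$. Evaluating at $(\theta,\theta)$ shows that $\beta''$ and $\beta$ have the same value. The same holds for $\beta''$ and $\beta'$.
\end{proof}

For $x\in X(K)$, let $f_K(x)$ be a most frequent value of the sheets with point $x$, or $0$ if there are none. Call a sheet \emph{popular} if its value is the value of $f_K$ at its point. If the unpopular sheets over $x$ have density $\rho$, then the disagreeing pairs over $x$ have density $\ge\rho^2$. So the unpopular sheets form a small set.

A line $\tau\mapsto x+\tau v$ of $X$ over $K$ is \emph{bad} if $f_K$ does not have degree $\le a$ on it.

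\begin{lemma}
The set of bad lines is small.
\end{lemma}

\begin{proof}
For a bi-affine $\beta:\A^3\times\A^1\to V$ over $k$, consider the $K$-line $\ell_\beta(\tau)=\beta((\theta,\tau,\theta\tau),\theta)$. View $\beta$ as an affine map on the span $\A^7$ of the Segre variety, whose ideal $J$ is generated by the $2\times2$ minors of a $4\times2$ matrix. The line $((\theta,\tau,\theta\tau),\theta)$ and its conjugate are skew and span a $3$-dimensional subspace $U$ defined over $k$. Giving $\beta|_U$ is the same as giving $\ell_\beta$.

Use the bases formed by $(1,\theta,0,0)$, $(0,0,1,\theta)$ and by $(1,\theta)$, together with their conjugates. Then the cone over $U$ consists of the matrices with rows $(y_1,0)$, $(y_2,0)$, $(0,z_1)$, $(0,z_2)$. So $J|_U=(y_iz_j)$ is the ideal of the two lines. By Lemma \ref{count}, every line of $X$ over $K$ outside a small set equals $\ell_\beta$ for a large set of $\beta$ with $\bP\circ\beta=0$.

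For $\tau\in K$, let $\iota_\tau:\A^1\to\A^3$ be the affine map over $k$ with $\iota_\tau(\theta)=(\theta,\tau,\theta\tau)$. It is injective. Hence, outside a small set of $\beta$, all the sheets $\beta(\iota_\tau(s),t)$ are popular. In that case $f_K(\ell_\beta(\tau))=G_\beta((\theta,\tau,\theta\tau),\theta)$, which has degree $\le a$.
\end{proof}

\subsection*{Testing on lines}
Fix distinct $t_0,\dots,t_a\in K^*$, and $c_i$ such that $H(0)=\sum c_iH(t_i)$ whenever $\deg H\le a$. For $x\in X(K)$, let $C_x$ be the set of $v$ for which $x+tv$ is a flat. For $v\in C_x$ put $g(x;v)=\sum c_if_K(x+t_iv)$.

\begin{lemma}\label{test}
For every $x\in X(K)$, the function $g(x;v)$ takes a single value $g(x)$ for all $v\in C_x$ outside a small set $E_x$. The function $g$ is weakly polynomial of degree $\le a$.
\end{lemma}

\begin{proof}
Fix $x$. By (F3), $C_x$ is large. For any $v,v'\in C_x$, so is the set of $v''$ for which $x+sv+tv''$ and $x+sv'+tv''$ are flats. If none of the lines $(x+t_iv)+tv''$ and $(x+t_iv'')+tv$ is bad, then
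\[
g(x;v)=\sum_{i,j}c_ic_jf_K(x+t_iv+t_jv'')=g(x;v''),
\]
and likewise for $v'$. Each of these lines is uniformly distributed when $v,v',v''$ are. So the pairs with $g(x;v)\ne g(x;v')$ form a small set, which proves the first claim.

Let $\psi$ be any line of $X$ over $K$. By (F3), the set of affine $\psi'$ with $\bP(\psi(s)+t\psi'(s))=0$ is large. Choose one such that $\psi'(s)\notin E_{\psi(s)}$ for all $s\in K$ and no line $\psi+t_i\psi'$ is bad. Then $g\circ\psi=\sum c_if_K\circ(\psi+t_i\psi')$ has degree $\le a$. Since $a+1\le q\le|K|/2$, lines suffice by (F4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{quad}]
It remains to show that $g(x)=f(x)$ for $x\in X(k)$. Consider the maps
\[
\beta(s,t)=x+s_1(v_1+tw_1)+s_2(v_2+tw_2),\qquad v_i,w_i\in V.
\]
By (F3), those with $\bP\circ\beta=0$ form a large set. Put $v=\beta((1,\theta),\theta)-x$. For $\tau\in K^*$ write $\tau(1,\theta)=u+\theta u'$, where $u,u'\in k^2$ are necessarily independent. For uniform $v_i,w_i$, the vector $v$ is uniform, and so is each bi-affine map $\beta(u+su',t)$. We may therefore choose $\beta$ so that $v\notin E_x$ and all these maps are popular sheets. Then
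\[
g(x)=\sum_i c_iG_\beta(t_i(1,\theta),\theta)=G_\beta(0,\theta)=f(x).\qedhere
\]
\end{proof}

\section{Extending weakly polynomial functions -- finite fields, $a\ge q$}\label{high}

Let $k=\F_q$ and $q\le a\le q+\delta-2$, and let $f$ be weakly polynomial of degree $\le a$. We argue by induction on $a-q$, so Theorem \ref{main} is available in degrees $<a$. There are fewer than $d$ steps, and we may increase $C(d)$ at each.

We first show that $f$ extends over almost every subspace of bounded dimension. These local extensions cannot yet be evaluated over a larger field, because polynomials such as $x^q-x$ now have degree $\le a$. We remove this ambiguity on a random subspace $V_0$ of dimension $O(L)$. On $V_0$ we can then pass to a larger field and apply Section \ref{low}. Finally we go from $V_0$ to $V$.

\subsection*{Extension in bounded dimension}

\begin{proposition}\label{local}
Let $U$ have bounded dimension. For all affine $\psi:U\to V$ outside a small set, the function $f\circ\psi$ on $\psi^{-1}(X(k))$ is the restriction of a polynomial of degree $\le a$.
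\end{proposition}

There are $q^{O(L)}$ possible families $\bP\circ\psi$, so we may fix one, and we may assume it is nonzero. For each $e$, choose a basis of the span of the $P_j\circ\psi$ with $d_j=e$. This writes $\bP\circ\psi=B\bR$, where $\bR=(R_1,\dots,R_\ell)$, $\ell$ is bounded, and $\deg R_i\le e_i$ with $\delta\le e_i\le d$. The matrix $B$ has rank $\ell$, and $B_{ji}=0$ unless $d_j=e_i$.

Keep $B$ and the $e_i$ fixed. A \emph{system} is any $\ell$-tuple $\bR$ with $\deg R_i\le e_i$ on a space $U$ of bounded dimension. Let $Z(\bR)$ be its set of zeros over $k$. Let $Y(\bR)$ be the large set of affine $\phi:U\to V$ with $\bP\circ\phi=B\bR$. The \emph{class} of a function means its class modulo restrictions of polynomials of degree $\le a$.

\begin{lemma}\label{natural}
For all $\phi\in Y(\bR)$ outside a small set, the functions $f\circ\phi$ on $Z(\bR)$ have the same class $\ep(\bR)$. For every affine $\pi:U'\to U$ we have $\ep(\bR\circ\pi)=\pi^*\ep(\bR)$.
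\end{lemma}

\begin{proof}
Call $\bR$ \emph{strong} if $\deg R_i=e_i$ and its rank is high enough for Theorem \ref{main} to apply in degrees $<a$. Suppose first that $\bR$ is strong.

Let $\Phi:U\times\A^m\to V$ be affine, with $\bP(\Phi(u,w))=B\bR(u)$. Write $f(\Phi(u,w))=\sum f_\beta(u)w^\beta$ with reduced monomials $w^\beta$. The product of a flat of $\{\bR=0\}$ with $\A^m$ gives a flat of $X$. So $f_\beta$ is weakly polynomial of degree $\le a-|\beta|$, and for $\beta\ne0$ it is a polynomial of that degree. Hence
\begin{equation}\label{cyl}
f(\Phi(u,w))\ \text{ and }\ f(\Phi(u,0))\ \text{ have the same class.}
\end{equation}

Let $\phi,\phi'\in Y(\bR)$. Denote homogenizations of spaces, maps and polynomials by hats, and put $S(u,u')=\hat P(\hat\phi u+\hat\phi'u')$. The pair $(\phi,\phi')$ is an affine map on the join of two copies of $U$. By Lemma \ref{count}, outside a small set of pairs there is $\phi''$ for which $\hat P(\hat\phi u+\hat\phi'u'+\hat\phi''u'')$ equals
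\[
S(u,u')+B\big(\hat R(u+u'')+\hat R(u'+u'')-\hat R(u)-\hat R(u')-\hat R(u'')\big).
\]
Then $\hat P(\hat\phi u+\hat\phi''u'')=B\hat R(u+u'')$. So \eqref{cyl} applies to $\Phi(u,w)=\phi(u)+(\hat\phi''-\hat\phi)w$, $w\in\hat U$. Taking $w=u$ shows that $f\circ\phi$ and $f\circ\phi''$ have the same class. The same holds for $\phi'$ and $\phi''$. Thus $\ep(\bR)$ exists.

Any system $\bR$ is the restriction of a strong system $\bR^+$. Indeed, add to each $R_i$ boundedly many products of $e_i$ new variables, and use (F1). By Lemma \ref{count}, $\ep(\bR)$ exists and is the restriction of $\ep(\bR^+)$.

Compatibility with an injective $\pi$ holds because $\phi\mapsto\phi\circ\pi$ is a linear surjection. Compatibility with projections follows from \eqref{cyl} for $\bR^+$, and then for $\bR$ by restriction. Every affine map is an injection followed by a projection.
\end{proof}

To show that $\ep=0$, we extend it from $Z(\bR)$ to all of $U$. Let $\mu_i$ be the product of a block of $e_i$ new variables, and let $x$ denote all the new variables. For a function $h$ on $Z(\bR-\bar\mu)$ put
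\[
\sT h(u)=\prod_i(-1)^{e_i-1}\sum_{x:\ \bar\mu(x)=\bR(u)}h(u,x),\qquad u\in U.
\]

\begin{lemma}\label{average}
Let $x^\alpha$ be a reduced monomial, with exponent vector $\alpha_i$ in the $i$-th block. Then $\sT(G(u)x^\alpha)=G\prod\tau_i$, where
\begin{itemize}
\item $\tau_i=R_i^b$ if $\alpha_i=(b,\dots,b)$ with $b\ge1$;
\item $\tau_i=1$ if $\alpha_i$ has a zero entry and all its entries lie in $\{0,q-1\}$;
\item $\tau_i=0$ otherwise.
\end{itemize}
In particular $\sT1=1$, and $\sT$ does not raise degrees.
\end{lemma}

\begin{proof}
It suffices to treat one block $x_1,\dots,x_e$, with exponents $b_1,\dots,b_e$. For $z\ne0$, the signed sum over $x_1\cdots x_e=z$ is a character sum. It equals $z^{b_1}$ if all the $b_j$ are congruent modulo $q-1$, and $0$ otherwise. If no $b_j$ is zero, the sum for $z=0$ vanishes. If some $b_j$ is zero, the sums for $z\neq0$ are all equal and the total over all $z$ is $0$. So the sum for $z=0$ has the same value.
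\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Put $\Theta(\bR)=\sT\ep(\bR-\bar\mu)$, a class of functions on $U$. By Lemma \ref{natural}, $\Theta$ commutes with affine pullback. If $\bar\mu(x)=0$, then $u\mapsto(u,x)$ pulls $\bR-\bar\mu$ back to $\bR$. Since $\sT1=1$, the restriction of $\Theta(\bR)$ to $Z(\bR)$ is therefore $\ep(\bR)$. So it suffices to show that $\Theta(\bR)$ is the class of $\Gamma(\bR)$ for some function $\Gamma$ on $k^\ell$.

Every system is a pullback of a system $M_i=\sum_{\nu=1}^N\mu_{i\nu}$, where $N$ is bounded and the $\mu_{i\nu}$ are products of disjoint blocks of $e_i$ variables. So we may take $\bR=\bar M$. Let $H$ be the unique reduced representative of $\Theta(\bar M)$ whose monomials all have degree $>a$.

Multiplying two variables of one block by $z$ and $z^{-1}$ preserves $\bar M$, and hence $H$. Setting one variable to $0$ makes $\bar M$, and hence $H$, independent of the rest of its block. So in each monomial of $H$ the exponents within a block are congruent modulo $q-1$, and are either all zero or all nonzero. They are therefore equal. Thus $H=g_N((\mu_{i\nu}))$ for a reduced polynomial $g_N$. Put $\Gamma=g_1$, and let $h(z)$ be the reduced polynomial of
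\[
g_N((z_{i\nu}))-\Gamma\Big(\sum_\nu z_{1\nu},\dots,\sum_\nu z_{\ell\nu}\Big).
\]

Identify variables so that $\mu_{i\nu}$ becomes $x_{i\nu}y_i$, where $y_i$ is a product of $e_i-1$ variables not depending on $\nu$. Then $M_i$ becomes $(\sum_\nu x_{i\nu})y_i$, which is also a pullback of the system with $N=1$. Hence the function $h((x_{i\nu}y_i))$ has degree $\le a$.

Distinct monomials of $h$ remain distinct after this substitution and reduction. Let a monomial of $h$ have degree $b_i$ in $(z_{i\nu})_\nu$. If some $b_i\ge q$, its image has reduced degree at least $q+e_i-1>a$, which is impossible. So all $b_i<q$, no reduction occurs, and $\sum e_ib_i\le a$. This says that $h((\mu_{i\nu}))$ has degree $\le a$. Therefore $\Theta(\bar M)$ is the class of $\Gamma(\bar M)$.
\end{proof}

\subsection*{Polynomials vanishing at rational points}
Let $\cN_b(U)\subset\cP_b(U)$ consist of the polynomials that vanish at all $k$-points. Put $I_b(\bR)=\sum R_i\cP_{b-e_i}(U)$. We omit the index when $b=a$. Let $\bR^{(j)}$ be the system $R_i-\sum_{\nu=1}^j\mu_{i\nu}$, in which the blocks consist of new variables. We will use the fact that the leading monomial of a nonzero element of $\cN$ is divisible by the $q$-th power of a variable.

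\begin{lemma}\label{null}
a) $I(\bR^{(1)})\cap\cN=0$.

b) If $\deg G\le b<j(q-1)$ and $G$ vanishes on $Z(\bR^{(j)})$, then $G|_U\in I_b(\bR)+\cN_b(U)$.
\end{lemma}

\begin{proof}
a) Use a graded lexicographic order with the new variables first. The leading monomials $\mu_{i1}$ are coprime, so $\bR^{(1)}$ is a Gr\"obner basis. The leading monomial of a nonzero element of the intersection would be divisible both by some $\mu_{i1}$ and by a $q$-th power. Its degree would be at least $q+\delta-1>a$.

b) We use induction on $j$, the case $j=0$ being trivial. Put $\bR'=\bR^{(j-1)}$. We may assume that $G=\sum G_\alpha x^\alpha$ is reduced, where $x$ denotes the variables of the last blocks. We have $\sT G=0$. By Lemma \ref{average},
\[
G_0+\sum{}'\,G_\alpha\in I_b(\bR')+\cN_b,
\]
where the sum is over those $\alpha\neq0$ with entries in $\{0,q-1\}$ that have a zero in each block. For such $\alpha$ and $u\in Z(\bR')$, the polynomial $G(u,\cdot)$ vanishes at all $x$ supported in the support of $\alpha$. So $G_\alpha(u)=0$. Also $\deg G_\alpha\le b-(q-1)$. Apply the induction hypothesis to each of these $G_\alpha$, and restrict to $U$.
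\end{proof}

\begin{lemma}\label{cocycle}
Let $W$ range over the nonempty affine subspaces of $k^n$ of dimension $\le3d$. Suppose we are given $c(W_1,W_2)\in\cN(W_1)$ for $W_1\subsetneq W_2$, such that $c(W_1,W_3)=c(W_1,W_2)+c(W_2,W_3)|_{W_1}$. Then there are $b_W\in\cN(W)$ with $c(W_1,W_2)=b_{W_2}|_{W_1}-b_{W_1}$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_s$ be part of an affine coordinate system on some space $W$. We need two facts.

(i) Elements of $\cN$ on the hyperplanes $x_i=0$ that agree on intersections extend to an element of $\cN(W)$. This follows by inclusion--exclusion, using coordinate projections.

(ii) If $s\ge\delta$, the extension is unique. Indeed, a nonzero element of $\cN$ divisible by $x_1\cdots x_s$ would have degree $\ge q+s-1>a$.

Let $\cT(W)$ be a copy of $\cN(W)$, with restriction maps $b\mapsto b|_{W_1}-c(W_1,W_2)$. These are $\cN(W)$-torsors with transitive restriction maps, and (i) and (ii) hold for any such family of torsors. We must find a compatible family of elements. It suffices to extend $\cT$ to all subspaces, one dimension at a time, and then take an element of $\cT(k^n)$.

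So let $\cT$ be defined on the proper subspaces of $W$, where $m=\dim W>3d$. Define $\cT(W)$ to be the set of compatible families on them. We check that it is an $\cN(W)$-torsor. Choose coordinates $x_1,\dots,x_m$. By (i), we can successively choose $\sigma_i\in\cT(\{x_i=0\})$ that agree on intersections. On any hyperplane $H$, some $m-1$ of the $x_i$ are coordinates, and the corresponding $\sigma_i$ determine $\sigma_H\in\cT(H)$.

If two hyperplanes $H,H'$ meet, then at least $m-4\ge\delta$ of the $x_i$ used for both are independent on $H\cap H'$. By (ii), $\sigma_H$ and $\sigma_{H'}$ agree there. So $\cT(W)$ is nonempty. Facts (i) and (ii) also show that every compatible family in $\cN$ comes from a unique element of $\cN(W)$.
\end{proof}

\subsection*{Constructing the extension}

\begin{proposition}\label{subspace}
Fix a constant $C'$ depending only on $d$. If $r/L$ is large enough, there is an affine subspace $V_0\subset V$ with $\gr(\bP|_{V_0})\ge C'L$ on which $f$ is the restriction of a polynomial of degree $\le a$.
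\end{proposition}

\begin{proof}
For a space $U$ with an affine map $\phi$ to $V$, put $I(U)=\sum(P_j\circ\phi)\cP_{a-d_j}(U)$. Suppose that $\dim U$ is bounded, and write $\bP\circ\phi=B\bR$ as above. Take vector spaces $E',E''$, of dimensions depending only on $d$ and $\dim U$. Regard $\bR^{(d+2)}$ as a system on $U''=U\times E'\times E''$, with the first blocks among the coordinates of $E'$ and the others among those of $E''$. Put $U'=U\times E'$.

A \emph{thickening} of $\phi$ is an affine extension $\phi''$ to $U''$ such that $\bP\circ\phi''=B\bR^{(d+2)}$ and $f\circ\phi''$ extends to an element of $\cP_a(U'')$. By Lemma \ref{count} and Proposition \ref{local}, every $\phi$ outside a small set has a large set of thickenings. Since $B$ has rank $\ell$ and $a<(d+1)(q-1)$, Lemma \ref{null} gives
\begin{equation}\label{split}
(F-F')|_{U'}\in I(U')\oplus\cN(U')\quad\text{for any extensions }F,F'\in\cP_a(U'')\text{ of }f\circ\phi''.
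\end{equation}

Let $\Psi:k^{n_0}\to V$ be a uniformly random affine map, with $n_0=O(L)$ given by Lemma \ref{restrict}. With probability $\ge1/3$, it is injective and $\gr(\bP\circ\Psi)\ge C'L$.

Consider chains $\sigma=(W_1\subsetneq\dots\subsetneq W_s)$, $1\le s\le3$, of affine subspaces of $k^{n_0}$ of dimension $\le3d$. In order of increasing length, we attach to each $\sigma$ a linear map $\lambda_\sigma:E'_\sigma\times E''_\sigma\to V$, as follows. Put
\[
U_\sigma=W_s\times\prod_{\emptyset\ne\tau\subsetneq\sigma}(E'_\tau\times E''_\tau),\qquad \phi_\sigma=\Psi|_{W_s}+\sum_\tau\lambda_\tau .
\]
Choose $\lambda_\sigma$ uniformly among the maps for which $\phi_\sigma+\lambda_\sigma$ is a thickening. If these do not form a large set, declare a failure and choose $\lambda_\sigma$ uniformly among all linear maps.

Conditionally on the earlier choices, the law of each $\lambda_\tau$ has density at most $q^{O(L)}$ with respect to the uniform law. Hence so does the law of $\phi_\sigma$. A failure at $\sigma$ thus has probability $\le q^{O(L)-cr}$. There are only $q^{O(L)}$ chains. So we can fix an outcome with no failure and with $\Psi$ as above. Identify $k^{n_0}$ with its image $V_0$.

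Choose $F_\sigma\in\cP_a(U''_\sigma)$ extending the pullback of $f$. For $\tau\subsetneq\sigma$ we have $U''_\tau\subset U_\sigma$. Let $h(\sigma,\tau)\in\cN(U'_\tau)$ be the $\cN$-component of $(F_\sigma-F_\tau)|_{U'_\tau}$ in \eqref{split}. Since the sum there is direct,
\[
h(\sigma,\rho)=h(\sigma,\tau)|_{U'_\rho}+h(\tau,\rho)\qquad(\rho\subsetneq\tau\subsetneq\sigma).
\]
So the element $c(W_1,W_2)=h(\sigma,W_1)|_{W_1}-h(\sigma,W_2)|_{W_1}$ is the same for all chains $\sigma$ containing $W_1\subsetneq W_2$. Hence $c$ satisfies the hypothesis of Lemma \ref{cocycle}. Moreover, $F_{W_2}-F_{W_1}\equiv c(W_1,W_2)$ on $W_1$, modulo $I(W_1)$. The polynomials $G_W=F_W|_W-b_W$ therefore extend $f$ and satisfy
\[
G_{W_2}|_{W_1}\equiv G_{W_1}\pmod{I(W_1)}.
\]

Let $K=\F_{q^d}$, so that $a<|K|$. For $x\in(X\cap V_0)(K)$ put $g(x)=G_W(x)$, where $W$ is any of our subspaces with $x\in W(K)$. There is a smallest such $W$, so $g$ is well defined. Every plane over $K$ lies in a subspace defined over $k$ of dimension $<3d$. By (F4), $g$ is weakly polynomial of degree $\le a$. By Section \ref{low} it is a polynomial of degree $\le a$ over $K$. Retract its coefficients to $k$.
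\end{proof}

The next lemma, applied along a flag from $V_0$ to $V$, completes the proof of Theorem \ref{main} for finite fields. Its rank hypothesis holds along the flag by (F1).

\begin{lemma}\label{climb}
Let $H\subset V$ be an affine hyperplane with $\gr(\bP|_H)\ge C'L$, where $C'$ is large enough in terms of $d$. If $f$ is a polynomial of degree $\le a$ on $X(k)\cap H$, then it is one on $X(k)$.
\end{lemma}

\begin{proof}
In this proof, smallness refers to the rank of $\bP|_H$. Write $H=H_0$, where $H_b=\{l=b\}$ for an affine function $l$. The restrictions of $\bP$ to all the $H_b$ have the same rank. After subtracting a polynomial, we may suppose that $f$ vanishes on $X(k)\cap H_z$ for all $z$ in a nonempty set $S\subset k$. Let $b\notin S$.

By the coset version of Lemma \ref{count}, every flat $\psi:\A^{d+1}\to H_b$ outside a small set extends to a flat $\psi(s)+tv$ on which $l=b+t$. On this flat, the reduced polynomial of $f$ is divisible by $\prod_{z\in S}(b+t-z)$. So $f\circ\psi$ has degree $\le a-|S|$.

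Each coefficient of the reduced polynomial of $f\circ\psi$ is a fixed linear combination of the values $f(\psi(s))$. It is therefore a weakly polynomial function of degree $\le a$ on the variety of flats $\psi:\A^{d+1}\to H_b$. By Lemma \ref{support}, the coefficients of degree $>a-|S|$ vanish for all $\psi$.

By (F4) and the induction hypothesis, $f$ agrees on $X(k)\cap H_b$ with a polynomial $F$ of degree $\le a-|S|$. Subtracting $F\prod_{z\in S}\frac{l-z}{b-z}$ replaces $S$ by $S\cup\{b\}$. Continue until $S=k$.
\end{proof}

\section{Extending weakly polynomial functions -- infinite fields}\label{infinite}

In this section we prove Theorem \ref{brauer} and the following result, which completes the proof of Theorem \ref{main}.

\begin{theorem}\label{lines}
Let $k$ be algebraically closed, or an infinite algebraic extension of a finite field, and let $\gr(\bP)\ge C(d)L$. A function $f:X(k)\to k$ that has degree $\le a$ on every line in $X$ is the restriction of a polynomial of degree $\le a$.
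\end{theorem}

No regularity of $f$ is assumed. We show that $f$ nevertheless has a differential at generic points, and that its derivatives are again polynomial along lines. Taylor expansion along chains of two lines then shows that $f$ is generically a rational function. Finally we remove the poles and the exceptional points.

\subsection*{Varieties of configurations}

\begin{lemma}\label{geom}
a) $X$ is a geometrically integral normal complete intersection.

b) Let $m,m'$ be bounded, let $\psi:\A^m\to V$ be affine, and let $\lambda:\A^{m'}\to V$ be linear. Let $\kappa_\psi(\lambda)$ be the list of the $M=O(L)$ coefficients of $\bP(\psi(u)+\lambda(w))$ at the monomials involving $w$. There is a closed set $\Sigma$ of maps $\psi$, of codimension $\ge cr$, such that the following holds for $\psi\notin\Sigma$. The critical locus of $\kappa_\psi$ has codimension $\ge cr$. The components of $\kappa_\psi$ form a regular sequence of forms, and $\kappa_\psi$ is flat and surjective with geometrically integral fibres.
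\end{lemma}

\begin{proof}
We work over $\bar k$ and start with b). Let $S$ be a nontrivial combination of the coefficients in question. In Lemma \ref{polar} we may take $v_{i_e}$ to be one of the vectors describing $\lambda$. Suppose that the locus $\{(\psi,\lambda):\partial S/\partial\lambda=0\}$ has a component $Y$ of codimension $s$.

Consider the cubes with an arbitrary base point and with edges $h_1,\dots,h_{e-1}$ in the slots $i_1,\dots,i_{e-1}$. Those with all vertices in $Y$ form a nonempty variety of codimension $\le2^{e-1}s$. On it, $\sum\xi_{j,\alpha}\tilde P_j(h_1,\dots,h_{e-1},\cdot)=0$. So $s\ge2^{-d}r$. Letting $S$ vary, we see that the pairs $(\psi,\lambda)$ with $\lambda$ critical for $\kappa_\psi$ have codimension $\ge2^{-d}r-M$. Let $\Sigma$ be the closure of the set of $\psi$ whose critical locus has codimension $<2^{-d-1}r$.

If $M$ forms have a critical locus of codimension $\ge M+2$, then they define a normal complete intersection, by Serre's criterion. It is a cone, hence connected, hence integral. The forms are a regular sequence, so they define a flat surjection. Any polynomials having them as leading forms define an integral scheme, because the associated graded ring is a domain. This proves b). The same estimate and argument, applied to $\bP$ and to its leading forms, prove a).
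\end{proof}

For a homogeneous ideal $J$ on a space $U$ of bounded dimension, let $X^J$ be the scheme of affine $\psi:U\to V$ with $\bP\circ\psi\in J$. By Lemma \ref{polar} and (F1), it is defined by $O(L)$ equations of geometric rank $\ge r$. So Lemma \ref{geom} applies to it as well. Let $X^{[1]}$ be the variety of parametrized lines in $X$, which is the case $U=\A^1$, $J=0$. Lemma \ref{geom} has two consequences.
\begin{enumerate}
\item[(A)] For $U_0\subset U$, the restriction map $X^J\to X^{J|_{U_0}}$ is dominant, with geometrically integral generic fibre. Indeed, the target is not contained in $\Sigma$, and the fibre over $\psi\notin\Sigma$ is the preimage under $\kappa_\psi$ of a nonempty affine subspace.
\item[(B)] For $x\in X$ outside a closed set $\Sigma_0$ of codimension $\ge cr$ in $V$, the point $x$ is smooth, and the cone $C_x=\{v:(x,v)\in X^{[1]}\}$ is geometrically integral of the expected dimension. It spans $T_xX$, because the linear forms in its prime ideal are spanned by the $dP_j(x)$.
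\end{enumerate}

Replace $(k,f)$ by an ultrapower $(\Omega,f)$ with respect to a nonprincipal ultrafilter on $\mathbb N$. It suffices to prove the theorem over $\Omega$, since we can retract coefficients to $k$. The field $\Omega$ is perfect. Every geometrically integral variety over it has a dense set of $\Omega$-points; in the second case this follows from the Lang--Weil estimates. By $\aleph_1$-saturation, such a variety has $\Omega$-points that are generic over any countable field of definition.

Fix a countably infinite perfect field $k_0\subset k$ over which $\bP$ is defined. \emph{Generic} means generic over $k_0$, unless another field is named. By (A), generic points of $X^J$ restrict to generic points of $X^{J|_{U_0}}$, and every generic point of the latter arises in this way. This holds over any countable field of definition.

\subsection*{Differentiation}
Let $\cW_b$ consist of the $\Omega$-valued functions $g$ on the generic points of $X$ that have the following property. For each generic line $\psi(t)=x+tv$ there is $g_\psi=g_{x,v}\in\Omega[t]$, of degree $\le b$, such that $g(\psi(t))=g_\psi(t)$ whenever $\psi$ is generic over $k_0(t)$. Thus $f\in\cW_a$. Let $\cW$ be the algebra of quotients $g/h$, with $g\in\bigcup\cW_b$ and $0\ne h\in k_0[X]$. For $g\in\cW$, the function $g_\psi$ is rational and has no poles in $k_0$.

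\begin{lemma}
For $g\in\cW$ and generic $x$, there is a unique linear form $dg_x$ on $T_xX$ such that $dg_x(v)=g_{x,v}'(0)$ for all generic lines $(x,v)$.
\end{lemma}

\begin{proof}
Uniqueness follows from (B). We may assume that $g\in\cW_b$. Put $D(v)=g'_{x,v}(0)$. If $(x,v)$ and $(x,zv)$ are generic, then $D(zv)=zD(v)$, as one sees by using values of $t$ transcendental over $k_0(x,v,z)$. On a generic plane $x+sv+tw$ of $X$, the function $g$ has degree $\le b$ in each of $s,t\in k_0$ separately. So it is a polynomial on $k_0^2$, and $D(v+w)=D(v)+D(w)$.

All configurations below are based at $x$, and their vectors are generic over $k_0(x)$. The ideal $(y_1y_2)$ restricts to $(t^2)$ on the diagonal, and $X^{(t^2)}$ is the tangent bundle. So by (A), the generic vectors $u\in T_xX$ are exactly the sums $v+w$ with $(v,w)$ generic in $C_x^2$. Put $\Lambda(u)=D(v)+D(w)$.

\emph{$\Lambda$ is well defined.} By passing through a third decomposition, it suffices to compare decompositions $v+w=v'+w'$ that are independent over $k_0(x,u)$. On $\A^4$, with basis $e_{ij}$, take $J=(y_{11}y_{22},y_{12}y_{21})$. It defines the four planes spanned by the rows and by the columns of $(e_{ij})$. On the hyperplane $y_{11}+y_{22}=y_{12}+y_{21}$, it restricts to the ideal of the four lines spanned by the row sums and the column sums. By (A), $v,w$ are the row sums and $v',w'$ the column sums of a $2\times2$ array of vectors whose rows and columns span generic planes. Hence $D(v)+D(w)=D(v')+D(w')$.

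\emph{$\Lambda$ is additive on generic pairs $(u,u')$.} The ideal $(y_1,y_2)(z_1,z_2)$ restricts to $(y_1,y_2)^2$ on $y=z$. So we can write $u=v+w$ and $u'=v'+w'$, where $(v,v')$ and $(w,w')$ span independent generic planes. The claim follows.

Consequently $\Lambda(u+z)-\Lambda(z)$, with $z$ generic over $k_0(x,u)$, does not depend on $z$. It defines an additive extension of $\Lambda$ to all $u\in T_xX$. This extension is linear, by the homogeneity of $D$. Finally, given a generic $v\in C_x$, complete it to a generic plane $(v,v')$ and take an independent generic $w\in C_x$. Then $\Lambda(v+v'+w)-\Lambda(v'+w)=D(v)$.
\end{proof}

\begin{lemma}\label{fields}
Let $g\in\cW_b$, and let $\xi$ be a vector field tangent to $X$ whose components are polynomials over $k_0$ of degree $\le e$. Then $x\mapsto dg_x(\xi(x))$ lies in $\cW_{b+e}$.
\end{lemma}

\begin{proof}
Fix a generic line $\psi$. Take distinct $t_0,\dots,t_b\in k_0$, with Lagrange polynomials $c_i(t)$. Let $t\in\Omega$ be such that $\psi$ is generic over $k_0(t)$. Let $\psi+s\psi'$ be a line in $X^{[1]}$ through $\psi$, generic over $k_0(t,\psi)$. By (A), for $s\in k_0$ we have
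\[
g(\psi(t)+s\psi'(t))=\sum_ic_i(t)\,g(\psi(t_i)+s\psi'(t_i)).
\]
Differentiating at $s=0$ gives
\[
dg_{\psi(t)}(\psi'(t))=\sum_i c_i(t)\,dg_{\psi(t_i)}(\psi'(t_i)).
\]
By (B) for $X^{[1]}$ and linearity, this holds for all $\psi'\in T_\psi X^{[1]}$.

Let $\mathcal M$ be the module of $\eta\in V\otimes\Omega[t]$ with $d\bP_{\psi(t)}\eta(t)=0$. Its elements of degree $\le1$ form $T_\psi X^{[1]}$, and it contains $\xi\circ\psi$. So it suffices to write every $\eta\in\mathcal M$ of degree $e$ as $\sum_{i\le e}t^i\psi'_i$ with $\psi_i'\in T_\psi X^{[1]}$.

Let $e\ge2$, and let $\eta_e$ be the top coefficient. Then $dP_{j,\psi(t)}\eta_e$ has degree $\le d_j-2$. The map $w\mapsto d\bP_{\psi(t)}w$ from $V\otimes\Omega$ to $\bigoplus_j\cP_{d_j-1}(\A^1)$ is onto, because its components are the linear members of the regular sequence in Lemma \ref{geom} b). So $w+t\eta_e\in\mathcal M$ for some $w$. Subtract $t^{e-1}(w+t\eta_e)$ and use induction.
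\end{proof}

Among the coordinates of $V$, choose $y_1,\dots,y_N$ that are \'etale coordinates on a dense open subset of $X$. By Lemma \ref{fields}, the dual vector fields $\partial_i$ act on $\cW$. They are derivations, and for generic $\psi=x+tv$ we have
\begin{equation}\label{chain}
(g_\psi)'=\sum_iv_i(\partial_ig)_\psi,\qquad v_i=y_i(v).
\end{equation}

\begin{lemma}\label{taylor}
For $g\in\cW_b$ there are $g_\beta\in\cW$ such that $g(x+v)=\sum_{|\beta|\le b}g_\beta(x)v^\beta$ for all generic lines $(x,v)$.
\end{lemma}

\begin{proof}
In characteristic $0$, iterate \eqref{chain}. Now let the characteristic be $p$.

The $\partial_i$ commute. Indeed, take a generic bi-affine map $x+sv+tw+stz$ into $X$. On it, any $h\in\cW$ is a rational function of $(s,t)\in k_0^2$, regular at the origin. Equality of its mixed derivatives gives $\sum v_iw_j[\partial_i,\partial_j]h(x)=0$. By (A), this holds for all generic $(v,w)\in C_x^2$, and $C_x$ spans $T_xX$.

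Next, $(d/dt)^p=0$ and \eqref{chain} give $\sum v_i^p\partial_i^ph(x)=0$. Hence $\partial_i^p=0$.

The usual truncated Taylor formula for such derivations writes every $h\in\cW$ as $\sum_{0\le\alpha_i<p}y^\alpha h_\alpha$, where $h_\alpha\in\cW$ and $\partial_ih_\alpha=0$ for all $i$. Clear the denominator of $h_\alpha$ by a $p$-th power. By \eqref{chain}, the result is the $p$-th power of a polynomial on every generic line. So $h_\alpha^{1/p}\in\cW$.

Iterating, we get $g=\sum y^\alpha u_\alpha^{Q}$ with $u_\alpha\in\cW$, where $Q>b$ is a power of $p$. Therefore
\[
g_{x,v}(t)\equiv\sum_\alpha y(x+tv)^\alpha u_\alpha(x)^{Q}\pmod{t^Q}.
\]
Since $\deg g_{x,v}\le b<Q$, truncating and putting $t=1$ proves the lemma.
\end{proof}

\subsection*{Constructing the extension}

\begin{proof}[Proof of Theorem \ref{lines}]
\emph{Step 1: $f$ is generically rational.} Consider triples $(x_0,x_1,x)$ such that $X$ contains the lines joining $x_1$ to $x_0$ and to $x$. They form $X^{(y_1y_2)}$. By (A), the map to $(x_0,x)\in X^2$ is dominant with geometrically integral generic fibre.

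Fix a generic $x_0$. Apply Lemma \ref{taylor} to $f$ at $x_1$, and then to the numerators of the $f_\beta$ at $x_0$. For generic triples starting at $x_0$ this gives $f(x)=\Phi(x_1,x)$. Here $\Phi$ is a fixed rational function over a countable field $k_1\supset k_0(x_0)$.

Take $x$ generic over $k_1$, and take $x_1$ generic in its fibre over $k_1(x,f(x))$. The fields $k_1(x,x_1)$ and $k_1(x,f(x))$ are linearly disjoint over $k_1(x)$, and both contain $f(x)$. So $\Phi(x_1,x)=F(x)$ for some $F\in k_1(X)$. This identity then holds for all $k_1$-generic triples starting at $x_0$. Hence $f=F$ at all $k_1$-generic points of $X$.

\emph{Step 2: $F$ is a polynomial of degree $\le a$.} Let $\hat X\subset\A^1\times V$ be defined by the homogenized equations. Their geometric rank is $\ge r$, so the results above apply to $\hat X$. Put $\hat F(z,x)=z^aF(x/z)$.

A generic line of $\hat X$ lies in the cone over a generic line of $X$, so $\hat F$ has degree $\le a$ on it. Thus for any distinct $t_0,\dots,t_a\in k_0^*$ we have an interpolation identity
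\[
\hat F(y)=\sum c_i\hat F(y+t_iv)
\]
of rational functions on $\hat X^{[1]}$.

Suppose that $\hat F$ is not regular. Since $\hat X$ is normal, its poles form a divisor $D$. Over $\bar\Omega$, take a smooth point $y$ of $D_{\rm red}$ outside the set $\Sigma_0$ of $\hat X$. By (B), some line $y+tv$ of $\hat X$ is not contained in $D$. Choose the $t_i$ so that $y+t_iv\notin D$. Then the pullback of $\hat F$ to $\hat X^{[1]}$ is regular at $(y,v)$.

The projection to $\hat X$ is flat at this point, since the source is Cohen--Macaulay, the target is smooth at $y$, and the fibre has the expected dimension. So $\hat F$ is regular at $y$, a contradiction. Thus $\hat F$ is regular and homogeneous of degree $a$, and so it is the restriction of a form of degree $a$.

\emph{Step 3: $f=F$ everywhere.} Let $Y$ be the Zariski closure of $\{x\in X(\Omega):f(x)\ne F(x)\}$. By Step 1 and saturation, $Y\ne X$. If $f(x)\ne F(x)$, then every line of $X$ over $\Omega$ through $x$ lies in $Y$.

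If $Y\not\subset\Sigma_0$, we can choose such an $x$ that is smooth on $Y$ and lies outside $\Sigma_0$. Then (B) gives $T_xY=T_xX$, which is impossible. So $Y\subset\Sigma_0$.

Now suppose that $f(x)\ne F(x)$ for some $x$. Choose a linear subspace $E$ of dimension $d^2L+1$ such that $(x+E)\cap\Sigma_0$ is finite. The cone $C_x$ is defined by forms whose degrees sum to at most $d^2L$. So it has a nonzero $\Omega$-point in $E$, by a dimension count or by the Chevalley--Warning theorem. The corresponding line lies in $Y$ but not in $\Sigma_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{brauer}]
Fix an ultrapower $\Omega$ of $k$. It is again an infinite perfect Brauer field. We used two further properties of $\Omega$.

The first is the existence of a nonzero point of $C_x$ in $E$. By Brauer's theorem, this holds once $\dim E$ is large in terms of $d,L,\Omega$.

The second is the density of $\Omega$-points on the varieties $X^J$, on the fibres in (A) and (B), and on their products. By \cite{BDS}, over an infinite Brauer field, forms of given degrees have a Zariski dense set of common zeros once their collective Schmidt rank is large enough. Each of our varieties is defined by $O(L)$ equations whose leading forms have a critical locus of codimension $\ge cr$, by Lemma \ref{geom} and its proof. A form of Schmidt rank $s$ has a critical locus of codimension $\le2s$. So for $r\ge r(d,L,k)$, the density theorem applies to the homogenized equations.
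\end{proof}

\section{Appendix 1: functions that do not extend}

In this appendix, ``weakly polynomial'' has the meaning of Definition \ref{adm}.

\begin{proof}[Proof of Theorem \ref{sharp}]
a) Let $p$ be the characteristic. Let $\mathcal O$ be the ring of Witt vectors of length $2$ over $k$, and let $[z]$ be the Teichm\"uller lift of $z\in k$. It is the $q$-th power of any lift of $z$. Choose coordinates on $V$, and suppose that $d_1=\delta$. Lift $P_1$ to a polynomial $P^\natural$ of degree $\delta$ over $\mathcal O$. Define $f:X(k)\to k$ by
\[
P^\natural([x_1],\dots,[x_n])=p\,[f(x)].
\]

Let $\psi:k^m\to V$ be affine. Let $R^\natural\in\mathcal O[t]$ have degree $\le\delta$, and suppose that its reduction modulo $p$ agrees with $P_1\circ\psi$ at all $k$-points. We claim that
\begin{equation}\label{witt}
P^\natural([\psi(t)])-R^\natural([t])=p\,[h(t)],\qquad\deg h\le q+\delta-1.
\end{equation}
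Lift $\psi$ to an affine map $\psi^\natural$ over $\mathcal O$. Since $p^2=0$, Taylor's formula shows that the left side equals $H([t])$, where
\[
H=P^\natural(\psi^\natural)+\sum_i\partial_iP^\natural(\psi^\natural)\big((\psi_i^\natural)^q-\psi_i^\natural\big)-R^\natural .
\]
This polynomial has degree $\le q+\delta-1$. Reducing it modulo the $t_i^q-t_i$ neither raises its degree nor changes $H([t])$. The remainder vanishes modulo $p$ on $k^m$, so its coefficients are divisible by $p$. This proves \eqref{witt}. Taking $R^\natural=0$ shows that $f$ is weakly polynomial of degree $\le q+\delta-1$.

Write $a=q+\delta-1+b$, and let $w^\beta$ be a reduced monomial of degree $b$ in $\lceil b/(q-1)\rceil$ variables. We now allow constants to depend on $\lceil a/q\rceil$. Non-injective maps form a small set. So by Lemma \ref{count} a) there is an injective affine map $\psi(x,y,z,w)$ with
\[
P_1\circ\psi=x_1\cdots x_\delta+y_1\cdots y_\delta-z_1\cdots z_\delta,\qquad P_j\circ\psi=0\quad(j>1).
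\]
Choose $M\in\cP_b(V)$ with $M\circ\psi=w^\beta$. Then $Mf$ is weakly polynomial of degree $\le a$. Suppose that it extends.

Let $\gamma(s,t)$ be the reduction modulo $p$ of $(s^q+t^q-(s+t)^q)/p$, so that $[s]+[t]-[s+t]=p[\gamma(s,t)]$. It is a reduced form of degree $q$. It is nonzero because $p^2\nmid\binom q{q/p}$. Apply \eqref{witt} with the obvious lift of $P_1\circ\psi$. We find that
\[
w^\beta\gamma(x_1\cdots x_\delta,\ y_1\cdots y_\delta)
\]
agrees with a polynomial of degree $\le a$ on the zeros of $P_1\circ\psi$. Apply the operator $\sT$ in the variables $z$. By Lemma \ref{average}, the displayed function has degree $\le a$ on the whole space of $(x,y,w)$. But it is reduced, of degree $b+q\delta>a$. This is a contradiction.

b) Take $L$ general quadratic forms in $L+2$ variables. Symmetric matrices of corank $s$ have codimension $s(s+1)/2$. So every nontrivial combination has rank $\ge L+2-\sqrt{2L}\ge L/2$. The variety $X$ is the cone over a smooth irreducible curve of degree $2^L$, so all its lines pass through the origin. Thus every function with $f(tx)=tf(x)$ is weakly linear. These functions form a space whose dimension is at least the number of $k$-points of the curve. This exceeds $L+2$ when $k$ is large.
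\end{proof}

\section{Appendix 2: restricting and comparing ranks}

\begin{lemma}\label{restrict}
Let $k$ be finite, and let $L\le r'\le\gr(\bP)$. There is $n_0=O(r')$ such that a uniformly random affine map $\Psi:k^{n_0}\to V$ satisfies $\gr(\bP\circ\Psi)\ge r'$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $T_\xi$ be a linear family, defined over $k$, of multilinear forms on $V_1\times\dots\times V_e$. Suppose that it has at most $L$ parameters, and that $\GR(T_\xi)\ge r'$ for all $\xi\ne0$ over $\bar k$. Choose random vectors $v_1,\dots,v_N\in V_e$.

In the affine space of all $(\xi,h_1,\dots,h_{e-1})$, impose the equations $T_\xi(h,v_i)=0$ one at a time. At each stage keep a list of irreducible varieties covering the solutions, and discard those contained in $Y=\{T_\xi(h,\cdot)=0\}$. Give a listed variety $Z$ the weight $\deg Z\cdot(2d)^{-\codim Z}$.

The vectors $v$ whose equation vanishes on $Z$ form a proper subspace. So the next equation cuts $Z$ properly with probability $\ge1/2$. In that case, by B\'ezout's theorem, the components of the intersection have at most half the weight of $Z$. The expected total weight after $N$ steps is thus at most $(3/4)^N$.

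For some $N=O(r')$, with probability $\ge1-1/(2d^2)$ all listed varieties have codimension $\ge r'+L$. For each $\xi\ne0$, their fibres and the fibre of $Y$ then have codimension $\ge r'$. So the bound $\GR(T_\xi)\ge r'$ survives when $V_e$ is replaced by the span of the $v_i$.

By (F1), we may do this in turn for each argument and each degree $e$, using fewer than $d^2$ independent groups of $N$ vectors. Take these vectors among the columns of the linear part of $\Psi$, with $n_0=d^2N$. Monotonicity of geometric rank completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{krank}]
We use two more results. Over algebraically closed fields, $\PR=O(\GR)$ \cite{CM}. Over finite fields, $\PR=O(\AR)$, uniformly in the field \cite{CY2}.

a) The algebraically closed case is now immediate from Theorem \ref{main}. Let $k$ be finite, and let $\xi$ attain the minimum in the definition of $\gr(\bP)$. The span of its Galois conjugates is defined over $k$. So it contains a nonzero $k$-rational vector, which is a combination of at most $L$ conjugates. By subadditivity, the corresponding form has geometric rank $\le L\gr(\bP)$. By (F2) and \cite{CY2}, we get $r_k(\bP)=O(L\gr(\bP))$, and Theorem \ref{main} applies.

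b) Lemma \ref{count} involves only $k$-rational combinations, so by \cite{CY2} it holds with $r=r_k(\bP)$. The proof of Proposition \ref{local} uses the rank of $\bP$ only through that lemma, and does not use the assumption $a\ge q$. So Proposition \ref{local} holds here with $a=1$.

Let $f$ be weakly polynomial of degree $\le1$. Fix a bounded number of scalars $c_i$, not all zero, with $\sum c_i=0$. Tuples of points of $V$ with $\sum c_ix_i=0$ are the same as affine maps to $V$ from a fixed space with marked points. Consider the variety of such tuples with all $x_i\in X$. On it, the weakly polynomial function $\sum c_if(x_i)$ has small support, by Proposition \ref{local}. It vanishes by Lemma \ref{support}. So $f$ respects all affine relations of bounded length.

Apply Lemma \ref{count} b) to a point $v$ and the family $(1-s)(1-t)\bP(v)$ on $\A^2$. It shows that every $v$ outside a small set has the form $x_1-x_2+x_3$ with $x_i\in X(k)$. Hence every $v\in V$ is an affine combination $\sum c_ix_i$ of nine points of $X(k)$. The formula $F(v)=\sum c_if(x_i)$ then gives a well defined affine function extending $f$.
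\end{proof}

\begin{thebibliography}{KMZ}
\bibitem[BL]{BL} B. Baily, A. Lampert, \emph{Strength is bounded linearly by Birch rank}, arXiv:2410.00248.
\bibitem[BDS]{BDS} A. Bik, J. Draisma, A. Snowden, \emph{Two improvements in Brauer's theorem on forms}, arXiv:2401.02067.
\bibitem[CY1]{CY1} Q. Chen, K. Ye, \emph{Stability of ranks under field extensions}, Discrete Analysis 2025:27.
\bibitem[CY2]{CY2} Q. Chen, K. Ye, \emph{Partition rank and analytic rank over finite field}, arXiv:2611.30721.
\bibitem[CM]{CM} A. Cohen, G. Moshkovitz, \emph{Partition and analytic rank are equivalent over large fields}, Duke Math. J. 172 (2023).
\bibitem[HM]{HM} J.-M. Hwang, N. Mok, \emph{Cartan--Fubini type extension of holomorphic maps for Fano manifolds of Picard number 1}, J. Math. Pures Appl. 80 (2001).
\bibitem[KR]{KR} T. Kaufman, D. Ron, \emph{Testing polynomials over general fields}, SIAM J. Comput. 36 (2006).
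\bibitem[KZ1]{KZ1} D. Kazhdan, T. Ziegler, \emph{Extending linear and quadratic functions from high rank varieties}, arXiv:1712.01335.
\bibitem[KZ2]{KZ2} D. Kazhdan, T. Ziegler, \emph{Polynomial functions as splines}, Selecta Math. 25 (2019).
\bibitem[KZ3]{KZ3} D. Kazhdan, T. Ziegler, \emph{Extending weakly polynomial functions from high rank varieties}, arXiv:1808.09439.
\bibitem[KZ4]{KZ4} D. Kazhdan, T. Ziegler, \emph{Properties of high rank subvarieties of affine spaces}, Geom. Funct. Anal. 30 (2020), 1063--1096.
\bibitem[KMZ]{KMZ} S. Kopparty, G. Moshkovitz, J. Zuiddam, \emph{Geometric rank of tensors and subrank of matrix multiplication}, Discrete Analysis (2023).
\bibitem[MZ]{MZ} G. Moshkovitz, D. G. Zhu, \emph{Uniform stability of ranks}, arXiv:2411.03412.
\bibitem[RS]{RS} R. Rubinfeld, M. Sudan, \emph{Robust characterizations of polynomials with applications to program testing}, SIAM J. Comput. 25 (1996).
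\bibitem[TZ]{TZ} T. Tao, T. Ziegler, \emph{The inverse conjecture for the Gowers norm over finite fields in low characteristic}, Ann. Comb. 16 (2012).
\bibitem[W]{W} E. Warning, \emph{Bemerkung zur vorstehenden Arbeit von Herrn Chevalley}, Abh. Math. Sem. Univ. Hamburg 11 (1935).
\end{thebibliography}

\end{document}
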